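\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\de}{\partial}
\newcommand{\scri}{\mathcal{I}^+}

\title{Swing Surfaces in Four Dimensional\\ Flat Space Holography via AdS/BCFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the swing surface for a region of arbitrary shape at null infinity of four dimensional flat space, working in the AdS$_5$ wedge between two flat end-of-the-world branes. Earlier calculations treated intervals at null infinity of three dimensional flat space. With a homology condition stated in terms of light rays, we prove that the bench exists and is unique, provided that its metric may degenerate on a set of measure zero. Its area is the smallest integrated square of the shear among the cuts of null infinity with the given boundary data. We evaluate it in closed form for every spherical cap. The resulting entropy is subadditive but violates strong subadditivity, and no local counterterm removes the violation. We also prove uniqueness of the known bench in the AdS$_4$ wedge.
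\end{abstract}

\section{Introduction}

Holography describes a gravitational spacetime by a field theory on its boundary. In AdS/CFT \cite{Mal}, the entanglement entropy of a boundary region is the area of an extremal surface \cite{RT,HRT}. For flat spacetime the candidate duals are a Carrollian CFT (CCFT) on null infinity \cite{BT,Bag} and a celestial CFT on its sphere \cite{PSS}. Since the boundary is now null, the entropy formula has to be modified.

In three dimensions the modification is the swing surface \cite{JSW,AJSZ}. Null geodesics, called ropes, hang from the ends of an interval, and an extremal curve, called the bench, joins them. Its length reproduces the CCFT$_2$ entropy of \cite{BBGR}. Hao, Ogawa, Takayanagi and Waki \cite{HOTW} embedded this construction in AdS/BCFT \cite{Tak,FTT}. They applied wedge holography \cite{AKTW} to the region between two flat end-of-the-world (EOW) branes, their type III setup. For an interval and an AdS$_4$ bulk they obtained the swing surface with $c_L=0$ and $c_M=\frac{3}{G_N}(\frac1{z_1}-\frac1{z_2})$.

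Recent work has clarified the status of this result. The flat limit of an ordinary extremal surface is not a swing surface, either in AdS$_3$ \cite{CP} or in the AdS$_4$ wedge \cite{MS}. The swing surface defines a separate quantity, which has been related to mutual information and inner horizons \cite{CP} and to a flipped modular flow \cite{SY}. All of these calculations concern intervals in a two dimensional boundary theory, where symmetry locates the bench. In four dimensional flat space the entangling surface is a closed curve of any shape, and the bench solves a nonlinear free boundary problem. As far as we know, this problem has not been solved before.

In this paper we solve it in the AdS$_5$ wedge. For a region $A$ of the celestial sphere, with $w$ a stereographic coordinate, we find
\begin{equation}\label{intro}
S_A=\frac{1}{4G_4}\,\min_C\int_A d^2x\,\big|2\de_w^2C\big|^2,\qquad
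\frac1{G_4}=\frac1{2G_N}\Big(\frac1{z_1^2}-\frac1{z_2^2}\Big).
\end{equation}
Here $u=C(x)$ runs over the cuts of null infinity whose value and gradient on $\de A$ are fixed by the ropes. The integrand is the squared shear of the cut. We take the swing prescription as the definition of $S_A$, and we keep its customary name of holographic entanglement entropy.

One ingredient is classical. In Laguerre geometry it is known that extremal surfaces in $\mathbb{R}^{1,3}$ are locally described by biharmonic functions, and that their area is a quadratic functional with a minimizing property \cite{Bla,MN,Pal,PGM}. We rederive what we need of this. Our contribution is to show that the ropes impose exactly the clamped boundary conditions of this functional, to prove uniqueness in the wedge, and to work out the consequences for the entropy.

Section 2 describes the setup and the prescription. Section 3 determines the bench in AdS$_4$ and AdS$_5$. Section 4 treats spherical caps, section 5 treats entropy inequalities, and section 6 concludes. Appendix A compares the result for a cap with the constraints from the symmetry of the CCFT.

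\section{AdS/BCFT Setup for Swing Surfaces}

\subsection{Wedge between two flat EOW branes}

We set the AdS radius to one and consider
\begin{equation}
ds^2=\frac{dz^2+dX\cdot dX}{z^2},\qquad X\in\mathbb{R}^{1,d-1},\qquad z\in I=[z_1,z_2],
\end{equation}
with branes of tension $\pm(d-1)$ at the two ends of $I$. All slices of constant $z$ share one future null infinity $\scri$, where the CCFT$_{d-1}$ lives \cite{HOTW}. We define
\begin{equation}
\frac1{G_d}=\frac1{G_N}\int_{z_1}^{z_2}\frac{dz}{z^{d-1}}.
\end{equation}
A dot always denotes the flat product, with mostly plus signs.

Let $Y=(X,z)$ be a spacelike surface of codimension two. Its mean curvature vector $H$ in AdS is related to the one in the flat metric $dz^2+dX\cdot dX$ by
\begin{equation}\label{weyl}
H=z^2\Big(H_{\rm flat}+\frac{d-1}{z}\,(\de_z)^\perp\Big).
\end{equation}

\subsection{Ropes}

For $x\in\mathbb{R}^{d-2}$ we introduce
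\begin{equation}
q=\Big(\frac{1+x^2}{2},\,x^i,\,\frac{1-x^2}{2}\Big),\qquad e_i=\de_iq,\qquad \ell=(1,0,\dots,0,-1).
\end{equation}
The only nonzero products are $q\cdot\ell=-1$ and $e_i\cdot e_j=\delta_{ij}$, and we have $\de_ie_j=\delta_{ij}\ell$. Every light ray parallel to $q(x)$ can be written as
\begin{equation}\label{ray}
X=u\,\ell-P_ie_i+r\,q,\qquad r\in\mathbb{R}.
\end{equation}
It has impact parameter $P_i$ and ends at the point $(u,x)$ of $\scri$. The usual round Bondi frame is given by $|x|=\tan\frac\theta2$ and $u_\circ=2u/(1+x^2)$. For any family of rays,
\begin{equation}\label{dX}
dX=(du-P_idx^i)\,\ell+(r\,dx^i-dP_i)\,e_i+dr\,q .
\end{equation}

Now let $d=4$, and let $A$ be a connected region of the sphere with smooth nonempty boundary. After a rotation it is a bounded domain of the $x$ plane. The entangling curve is given by a function $u$ on $\de A$, and we hang one rope (\ref{ray}) from each of its points.

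By (\ref{dX}), the ropes sweep out a null surface exactly when $du=P_idx^i$ along $\de A$. This fixes the tangential component of $P$. The normal component is free, and we call it the framing. It is the analogue of the known freedom to choose the ropes in three dimensions (see \cite{SY} and references therein). The rope data are therefore the boundary value and gradient of a smooth function $U(x)$:
\begin{equation}\label{data}
u=U,\qquad P_i=\de_iU\qquad\text{on }\de A .
\end{equation}
The radial ropes of \cite{HOTW} correspond to a vanishing normal derivative of $u_\circ$. We call this the radial framing, but we allow any framing. Placing a copy of the ropes at every $z\in I$ gives a null wall $N$.

\subsection{Benches}

Following \cite{AJSZ,HOTW}, we extremize the area of a surface whose boundary may slide along the branes and along the ropes. The first variation is $-\int H\cdot\delta Y+\oint\nu\cdot\delta Y$, where $\nu$ is the conormal. We thus define a \emph{smooth bench} to be a compact, connected, immersed spacelike surface $\Gamma$ of codimension two with the following properties.
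\begin{itemize}
\item[(i)] Its mean curvature vanishes.
\item[(ii)] Its boundary consists of a part on the branes, which $\Gamma$ meets orthogonally, and a smooth section of $N$, which crosses each rope once. Along this section the rope direction is normal to $\Gamma$.
\end{itemize}
For $d=4$ we also need a homology condition. The Carrollian domain of dependence of $A$ is the union of the generators of $\scri$ with $x\in A$. We propose the following.
\begin{itemize}
\item[(iii)] The rope direction extends to a smooth future null normal $k$ on $\Gamma$. Every light ray leaving $\Gamma$ along $k$ stays in the wedge and ends in the closure of the domain of dependence of $A$.
\end{itemize}
The known $d=3$ bench has the corresponding property, since the light rays normal to it end at the endpoints of the interval. The entropy is
\begin{equation}
S_A=\frac{{\rm Area}(\Gamma)}{4G_N}.
\end{equation}

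For some data the metric of the bench must degenerate somewhere. To cover these cases in $d=4$, we define a \emph{graphical bench} to be a smooth map $Y(x,z)=(X(x,z),z)$ on $\bar A\times I$ such that
\begin{itemize}
\item $q(x)\cdot dX=0$ everywhere;
\item $Y(x,z)$ lies on the rope labelled by $(x,z)$ when $x\in\de A$;
\item $Y$ is a spacelike immersion with $H=0$ on a dense open set.
\end{itemize}
We will prove that every smooth bench is graphical.

\section{Holographic entanglement entropy}

\subsection{Holographic entanglement entropy in the AdS$_4$ wedge}

We begin with an interval, for which \cite{HOTW} exhibited a bench independent of $z$. We show that (i) and (ii) admit no other solution.

In the round frame, with $k(\Phi)=(1,\cos\Phi,\sin\Phi)$, the two ropes are
\begin{equation}
X=u_j\de_t-p_j\,k'(\Phi_j)+r\,k(\Phi_j),\qquad j=a,b,
\end{equation}
where $p_j$ is the framing. Rope $j$ lies in the null plane $F_j\equiv-k(\Phi_j)\cdot X-u_j=0$.

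The constant vector $k(\Phi_j)$ is a Killing vector of AdS. Its tangential part is therefore divergence free on an extremal surface, which gives
\begin{equation}
\nabla^\alpha\big(z^{-2}\nabla_\alpha F_j\big)=0\qquad\text{on }\Gamma .
\end{equation}
On the edge attached to rope $j$ we have $F_j=0$, and (ii) gives $\de_\nu F_j=0$. Extending $F_j$ by zero across this edge gives a solution of an elliptic equation that vanishes on an open set. By unique continuation \cite{Aro}, $F_j=0$ on all of $\Gamma$.

Thus $\Gamma$ lies in the two dimensional plane $F_a=F_b=0$. Choose $\Phi_a=-\Phi_b=\gamma$. Coordinates on this plane are $z$ and $y=e\cdot X$, where $e=(\cos\gamma,1,0)/\sin\gamma$ is the unit vector orthogonal to both ropes. The ropes sit at
\begin{equation}
y_a=-u_a\cot\gamma+p_a,\qquad y_b=-u_b\cot\gamma-p_b .
\end{equation}
Since $\Gamma$ is immersed in the plane, $y$ has no extremum in the interior or along a brane edge. So $\Gamma$ maps into the rectangle bounded by the ropes and the branes, with boundary going to boundary. It is a connected covering of this rectangle, and hence equals it. We obtain
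\begin{equation}\label{S3}
S_A=\frac1{4G_3}\Big|(u_a-u_b)\cot\frac{\Phi_a-\Phi_b}{2}-p_a-p_b\Big| .
\end{equation}
For $p_a=p_b=0$ this is the absolute value of the result of \cite{HOTW}.

\subsection{Holographic entanglement entropy in the AdS$_5$ wedge}

Let $w=x^1+ix^2$, $\de=\de_w$ and $\Delta=\de_1^2+\de_2^2$. For a real function $C$ we define its shear
\begin{equation}
s[C]=2\de^2C=\tfrac12(\de_1^2-\de_2^2)C-i\,\de_1\de_2C .
\end{equation}
The eigenvalues of the Hessian of $C$ are $\frac12\Delta C\pm|s|$.

Let $C$ solve the clamped plate problem
\begin{equation}\label{plate}
\Delta^2C=0\ \text{ in }A,\qquad C=U,\quad\de_iC=\de_iU\ \text{ on }\de A .
\end{equation}
For a bounded domain with smooth boundary and smooth data, this problem has exactly one solution. The solution is smooth on $\bar A$ and real analytic in $A$ \cite{GGS}.

\paragraph{Main result} \emph{Suppose that $s[C]$ is not identically zero. Then there is exactly one graphical bench. It is independent of $z$ and is given by}
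\begin{equation}\label{bench}
X=C\,\ell-\de_iC\,e_i+\tfrac12\Delta C\,q .
\end{equation}
\emph{If $s[C]$ has no zero on $\bar A$, this is the unique smooth bench. Otherwise no smooth bench exists. In both cases}
\begin{equation}\label{S4}
S_A=\frac1{4G_4}\int_Ad^2x\,\big|s[C]\big|^2 .
\end{equation}

The excluded case $s\equiv0$ means that $C=-q\cdot X_0$ for a constant $X_0$. The ropes then lie on the light cone of $X_0$, and (\ref{bench}) collapses to its tip. We set $S_A=0$, as happens in (\ref{S3}) when the two ropes meet.

We verify the main result in three steps.

\paragraph{Reduction to a slice of constant $z$} Let $\Gamma$ be a smooth bench. Light rays are straight lines in the coordinates $(X,z)$, so (iii) forces $k^z=0$. We can normalize $k=(q(x),0)$, which defines a smooth map $x:\Gamma\to\bar A$.

The vector $\de_z$ is orthogonal to $k$, and $k^\perp=T\Gamma\oplus\mathbb{R}k$. Hence
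\begin{equation}
\de_z=V+fk
\end{equation}
for a unique vector field $V$ tangent to $\Gamma$, and $dz(V)=1$. The wall $N$ is tangent to both $\de_z$ and $k$, so $V$ is tangent to the part of $\de\Gamma$ on $N$. The flow of $V$ therefore identifies $\Gamma$ with $\Gamma_1\times I$, where $\Gamma_1$ is the connected slice at $z=z_1$.

Consider the second fundamental form $B(v,v')=dk(v)\cdot dY(v')$. It is symmetric because $k\cdot dY=0$. Since $dk=e_i\,dx^i$ is orthogonal to both $\de_z$ and $k$, we have $B(v,V)=0$ for all $v$. By symmetry, $dk(V)$ is orthogonal to $T\Gamma$. It is also orthogonal to $k$, so it is proportional to $k$. This means that
\begin{equation}\label{xconst}
dx^i(V)=0 .
\end{equation}

Because $k\cdot\de_z=0$, condition (i) and (\ref{weyl}) imply that $B$ is traceless. The vector $V$ is orthogonal to $\Gamma_1$ and lies in the kernel of $B$. So the restriction of $B$ to $\Gamma_1$ is traceless too.

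\paragraph{Smooth benches are graphical} On $\Gamma_1$ the condition $q\cdot dX=0$ allows us to write $dX=\vartheta^ie_i+(\cdots)\,q$, where $\vartheta^1,\vartheta^2$ is an orthonormal coframe. In this coframe $dx^i=B_{ij}\vartheta^j$. As $B_{ij}$ is symmetric and traceless,
\begin{equation}\label{holo}
d\bar w=(B_{11}-iB_{12})(\vartheta^1+i\vartheta^2).
\end{equation}
Thus $\bar w$ is holomorphic for the complex structure defined by $\vartheta^1+i\vartheta^2$.

By (ii), $x$ maps $\de\Gamma_1$ diffeomorphically onto $\de A$. In particular it is not constant, so it is an open map. Its image lies in $\bar A$, so it maps the interior of $\Gamma_1$ properly into $A$ and has a well defined degree.

A point of $\de A$ has exactly one preimage, which lies on $\de\Gamma_1$. There $d\bar w\neq0$, so the differential of $x$ is invertible by (\ref{holo}). By compactness, nearby points of $A$ have only one preimage. The degree is therefore one, and $x:\Gamma_1\to\bar A$ is a diffeomorphism. Together with (\ref{xconst}), this shows that $(x,z)$ are global coordinates on $\Gamma$. Hence $\Gamma$ is graphical.

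\paragraph{Solution for a graphical bench} Write $X(x,z)$ in the form (\ref{ray}), with $u=C(x,z)$ not yet known. By (\ref{dX}), the condition $q\cdot dX=0$ says that $\de_zC=0$ and $P_i=\de_iC$. Then
\begin{equation}\label{M}
dX=M_{ij}\,dx^j\,e_i+dr\,q,\qquad M_{ij}=r\,\delta_{ij}-\de_i\de_jC,
\end{equation}
and the induced metric is
\begin{equation}\label{metric}
ds^2_\Gamma=\frac{dz^2+(M^2)_{ij}dx^idx^j}{z^2},\qquad \det M=\big(r-\tfrac12\Delta C\big)^2-|s|^2 .
\end{equation}
The map is an immersion exactly where $\det M\neq0$.

We have $B=M_{ij}dx^idx^j$, whose trace in the flat induced metric is ${\rm tr}\,M^{-1}={\rm tr}\,M/\det M$. So the component $k\cdot H$ vanishes exactly when
\begin{equation}\label{rsol}
r=\tfrac12\Delta C .
\end{equation}
This holds on a dense set, and hence everywhere. It follows that $X$ is independent of $z$, that $(\de_z)^\perp=0$, and that $M^2=|s|^2\,\mathbf{1}$. Therefore $H=z^2|s|^{-2}\Delta X$.

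Differentiating (\ref{M}) gives
\begin{equation}
\Delta X=(2r-\Delta C)\,\ell+\de_i(2r-\Delta C)\,e_i+(\Delta r)\,q=\tfrac12(\Delta^2C)\,q ,
\end{equation}
where the last step uses (\ref{rsol}). Thus $H=0$ is equivalent to $\Delta^2C=0$. The boundary lies on the ropes exactly when (\ref{data}) holds. So $C$ solves (\ref{plate}), which proves uniqueness.

Conversely, define $X$ by (\ref{bench}) from the solution of (\ref{plate}). Since $s$ is real analytic and not identically zero, its zero set is closed and has measure zero. Away from this set, the formulas above show that (i) holds. The vector $\de_z$ is tangent and $q$ is normal, so (ii) holds. The rays along $q(x)$ end at $(u,x)=(C(x),x)$, so (iii) holds. The area element is $z^{-3}|s|^2\,d^2x\,dz$, which gives (\ref{S4}). This completes the proof.

At a zero of $s$ the metric degenerates. However, $X$ remains smooth, harmonic and weakly conformal there, so these points carry no source.

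\subsection{Variational formulas}

Let $H_0^2(A)$ be the Sobolev space of real functions that vanish on $\de A$ together with their gradient. For $\eta\in H^2_0(A)$ and any smooth $C$, integration by parts gives
\begin{equation}\label{parts}
\int_A\overline{s[C]}\,s[\eta]=\frac14\int_A\eta\,\Delta^2C,\qquad
\int_A|s[\eta]|^2=\frac14\int_A(\Delta\eta)^2 .
\end{equation}
Hence the solution of (\ref{plate}) is the unique minimizer in
\begin{equation}\label{min}
4G_4S_A=E_U(A)\equiv\min_{C-U\in H^2_0(A)}\int_Ad^2x\,|s[C]|^2 ,
\end{equation}
which is (\ref{intro}).

In the round frame the integrand is $\frac18C_{AB}C^{AB}d\Omega$, where $C_{AB}=-2(D_AD_Bu_\circ)^{\rm traceless}$ is the Bondi shear of the cut. This has the form of the effective action of the supertranslation mode \cite{NS}. The dependence of areas at $\scri$ on supertranslations was studied for complete cuts in \cite{KRS}.

\paragraph{Minimax form} Any smooth trial function $C$ in (\ref{min}) defines a null hypersurface that is independent of $z$ and contains the ropes. By (\ref{metric}), its two focal surfaces lie at $r=\frac12\Delta C\pm|s|$. A section $r(x,z)$ between them has area
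\begin{equation}
\int_I\frac{dz}{z^3}\int_Ad^2x\,\Big[|s|^2-\big(r-\tfrac12\Delta C\big)^2\Big].
\end{equation}
The bench is thus obtained by maximizing over sections and then minimizing over these null hypersurfaces. This parallels the light-sheet and minimax formulations of the AdS entropy \cite{HRT,HH}.

\paragraph{Formula in terms of boundary data} Let $h$ be smooth on $\bar A$ with $\bar\de^2h=0$. Then $\bar h\,\de^2C=\de(\bar h\,\de C-C\,\de\bar h)$, and Stokes' theorem gives
\begin{equation}
\int_A\bar h\,s[C]\,d^2x=i\oint_{\de A}(\bar h\,\de U-U\de\bar h)\,d\bar w .
\end{equation}
For the solution of (\ref{plate}), $h=s[C]$ is itself allowed. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{max}
E_U(A)=\max_{\bar\de^2h=0,\ h\neq0}\ \frac{\big|\oint_{\de A}(\bar h\,\de U-U\de\bar h)\,d\bar w\big|^2}{\int_A|h|^2\,d^2x}.
\end{equation}
Trial functions in (\ref{min}) and (\ref{max}) bound the entropy of any shape from above and from below.

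\section{Spherical caps}

Take $A=\{\theta<\theta_0\}$, with an arbitrary retarded time profile and an arbitrary framing:
\begin{equation}
u_\circ\big|_{\theta_0}=\sum_mu_me^{im\varphi},\qquad
\de_\theta u_\circ\big|_{\theta_0}=\sum_mp_me^{im\varphi}.
\end{equation}
The entropy is
\begin{equation}\label{cap}
S_A=\frac{\pi}{2G_4}\sum_{m\ge1}m\left[\frac{(m^2-1)|u_m|^2}{\sin^2\theta_0}+\big|p_m-u_m\cot\theta_0\big|^2\right].
\end{equation}

\paragraph{Verification of the formula} Divide both $x$ and $C$ by $\tan\frac{\theta_0}2$. This leaves $\int|s|^2d^2x$ unchanged and maps $A$ to the unit disk $\rho=|x|<1$. At $\rho=1$, the Fourier coefficients of $C$ and of $\de_\rho C-C$ become
\begin{equation}\label{hat}
\hat u_m=\frac{u_m}{\sin\theta_0},\qquad\hat p_m=p_m-u_m\cot\theta_0 ,
\end{equation}
respectively. The solution of (\ref{plate}) is $C=\sum_m(\alpha_m+\beta_m\rho^2)\rho^{|m|}e^{im\varphi}$, with
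\begin{equation}
2\alpha_m=(|m|+1)\hat u_m-\hat p_m,\qquad2\beta_m=\hat p_m-(|m|-1)\hat u_m .
\end{equation}
The terms with $m\le0$ are at most linear in $w$, so they do not contribute to $s$. With $\tau=\rho^2$, the others give
\begin{equation}\label{scap}
s=\sum_{m\ge1}m\,\rho^{m-2}e^{i(m-2)\varphi}\Big[(m^2-1)\hat u_m(1-\tau)+\hat p_m\,g_m\Big],
\end{equation}
where $g_m=(m+1)\tau-(m-1)$. We use $d^2x=\frac12d\tau\,d\varphi$ and
\begin{gather}
\int_0^1\tau^{m-2}(1-\tau)^2d\tau=\frac2{m(m^2-1)},\qquad
\int_0^1\tau^{m-2}(1-\tau)g_m\,d\tau=0,\nonumber\\
\int_0^1\tau^{m-2}g_m^2\,d\tau=\frac2m .
\end{gather}
The first two integrals are needed only for $m\ge2$. The result is
\begin{equation}\label{Ecap}
\int_A|s|^2d^2x=2\pi\sum_{m\ge1}m\big[(m^2-1)|\hat u_m|^2+|\hat p_m|^2\big],
\end{equation}
which is (\ref{cap}).

\paragraph{Properties} Formula (\ref{cap}) vanishes on the four translations $u_\circ=1$, $\cos\theta$, $\sin\theta\cos\varphi$ and $\sin\theta\sin\varphi$. It is invariant under $\theta_0\to\pi-\theta_0$, $p_m\to-p_m$. A cap and its complement therefore have equal entropy, although their benches are in general different surfaces.

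For the radial framing $p_m=0$ we get
\begin{equation}\label{radial}
S_A=\frac{\pi}{2G_4}\sum_{m\ge1}m\Big(\frac{m^2}{\sin^2\theta_0}-1\Big)|u_m|^2 .
\end{equation}
The closest analogue of a tilted interval is the profile $u_\circ=\frac12\delta u\cos\varphi$. It gives
\begin{equation}
S_A=\frac1{4G_4}\cdot\frac\pi8L^2,\qquad L=|\delta u\cot\theta_0| ,
\end{equation}
where $L$ is the length that appears in (\ref{S3}) for the diameter of the cap. Here $s\propto\bar w$, so the bench has one degenerate point.

Smooth benches also occur with the radial framing. For a pure $m=2$ profile, (\ref{scap}) gives
\begin{equation}
s=\frac{2u_2}{\sin\theta_0}\big[3+\cos\theta_0-3(1+\cos\theta_0)\rho^2\big],
\end{equation}
which has no zero on the closed disk when $\theta_0>\pi/2$.

\section{Entropy inequalities}

We now compare regions that lie on a single cut $u=U(x)$, which supplies both the entangling curves and their framings.

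\subsection{Subadditivity}

Suppose that a region $R$ is divided into $R_1$ and $R_2$. The two minimizers in (\ref{min}) agree with $U$ to first order along the dividing curve. They can therefore be joined into a trial function for $R$, and we obtain
\begin{equation}
S_R\le S_{R_1}+S_{R_2}.
\end{equation}
If the division creates corners, we use (\ref{min}) as the definition of the entropy.

\subsection{Violation of strong subadditivity}

Holographic entropies in AdS obey strong subadditivity \cite{HT,Wall}. In contrast, we will construct regions on a single cut with
\begin{equation}\label{ssa}
S_A+S_B<S_{A\cup B}+S_{A\cap B}.
\end{equation}

Let $A$ and $B$ be strips of width $\delta$ around the segments $0\le x^1\le2$ and $1\le x^1\le3$ of the $x^1$ axis, with their ends rounded smoothly in the same way. Then $A\cup B$ and $A\cap B$ are strips of the same type, so all four boundaries are smooth. Let $W$ be a smooth function with compact support in $A$ that is nonzero at some point of the left end of $B$.

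\paragraph{The cut $U=W$} The function $C=0$ is admissible for both $A$ and $A\cup B$. Hence $E_W(A)=E_W(A\cup B)=0$.

Next take the minimizer for $A\cap B$ and extend it by zero to $B$. Since $W$ vanishes outside $A$, this is a trial function for $B$, and its energy is $E_W(A\cap B)$. It vanishes on the open set $B\setminus\bar A$, but it has nonzero boundary data. So it is not real analytic, and it is not the minimizer for $B$. Therefore
\begin{equation}\label{strict}
E_W(B)<E_W(A\cap B),
\end{equation}
which proves (\ref{ssa}). We may choose $W$ so that $2W/(1+x^2)$ has zero normal derivative on $\de B$. All four regions then have the radial framing.

\paragraph{An example with four smooth benches} In the previous example two of the benches collapse. To avoid this, take $U=U_0+\epsilon W$ near the strips, where $U_0=a\,x^1x^2$ and $a\neq0$. The function $U_0$ is biharmonic and has constant shear $s_0=-ia$.

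For each of the four regions $R$, the minimizer is $U_0+\epsilon C_R$, where $C_R$ is the minimizer for $W$. Its shear has no zero when $\epsilon$ is small, so all four benches are smooth. By (\ref{parts}),
\begin{equation}
E_U(R)=\int_R\Big(a^2+2\epsilon\,{\rm Re}\big(\bar s_0\,s[W]\big)\Big)d^2x+\epsilon^2E_W(R).
\end{equation}
The integral cancels between the two sides of (\ref{ssa}), leaving
\begin{equation}
S_A+S_B-S_{A\cup B}-S_{A\cap B}=\frac{\epsilon^2}{4G_4}\big[E_W(B)-E_W(A\cap B)\big]<0 .
\end{equation}
Any local integral along the entangling curves also cancels in this combination, because the two sides contain the same pieces of boundary. So no local counterterm can remove the violation.

\paragraph{Allowing the complement to compete} For a pure state one might replace $S_R$ by $\min(S_R,S_{R^c})$. We show that this does not restore the inequality.

Let $J$ be the segment $1\le x^1\le2$ of the axis. Let $c$ be the infimum of $\int_{S^2}|s[C]|^2$ over the $H^2$ cuts of the whole sphere that agree with $U_0$ to first order on $J$. We claim that $c>0$.

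In the round frame this quadratic form has eigenvalue $\frac14(l-1)l(l+1)(l+2)$ on spherical harmonics of degree $l$. It therefore controls the $H^2$ distance from the four dimensional space of translations. The restriction of a function and its gradient to $J$ is continuous from $H^2$ to $L^2(J)$. So $c=0$ would imply that some translation $t_0+t_ix^i+t_3x^2$ agrees with $U_0$ to first order on $J$. This is impossible, since $\de_2U_0=ax^1$ is not constant on $J$.

Joining the minimizers on $R$ and $R^c$ gives $E_{U_0}(R)+E_{U_0}(R^c)\ge c$, where $c$ does not depend on $\delta$. On the other hand $E_{U_0}(R)=a^2|R|=O(\delta)$. For small $\delta$, all four regions therefore have $S_R<S_{R^c}$ at $\epsilon=0$. By continuity this persists for small $\epsilon$, and (\ref{ssa}) is unchanged. The same argument shows that the equality $S_A=S_{A^c}$ found for caps does not extend to general shapes.

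\section{Conclusions}

We extended the swing surface calculation of \cite{HOTW} from an interval in the AdS$_4$ wedge to a region of any shape in the AdS$_5$ wedge, whose branes are four dimensional flat spaces. The bench is given by (\ref{bench}), and its area is the minimal integrated square of the shear. Independence of $z$ was derived rather than assumed. It follows from the homology condition in AdS$_5$, and from extremality alone in AdS$_4$.

The von Neumann entropies of a positive density matrix obey strong subadditivity \cite{LR}. By section 5, the swing areas defined here cannot be such entropies for subsystems assigned to the regions of a cut, even up to local counterterms. This agrees with the indications in three dimensions that swing surfaces do not compute ordinary entropies of a unitary theory \cite{CP,MS,SY}.

Several questions remain open. We have not derived the prescription from a replica calculation, and condition (iii) is our proposal. Surfaces that violate (iii) have not been classified, and degenerate benches have been classified only among graphical ones. For $d>4$, equation (\ref{M}) still holds and the area element is proportional to $|\det M|$, but the resulting equation for $C$ is nonlinear and we have no existence theorem. It would also be useful to reproduce (\ref{cap}) in an explicit CCFT$_3$.

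\appendix
\section{Constraints from the symmetry of the CCFT}

In three dimensions, symmetry fixes the entropy of an interval up to central charges. Here we show that Poincar\'e symmetry fixes any quadratic form in the data of a circle up to two constants.

A boost maps the cap to a hemisphere with data $\hat u(\varphi)$ and $\hat p(\varphi)$ as in (\ref{hat}). The Lorentz transformations that preserve the hemisphere act by
\begin{equation}
\delta\hat u=\xi\hat u'-\xi'\hat u,\qquad\delta\hat p=\xi\hat p',\qquad\xi=1,\ e^{\pm i\varphi}.
\end{equation}
Translations shift $\hat u_0$, $\hat u_{\pm1}$ and $\hat p_0$. A quadratic form invariant under rotations and translations is therefore
\begin{equation}
Q=\sum_{m\ge1}\Big[a_m|\hat u_m|^2+b_m|\hat p_m|^2+2\,{\rm Re}\big(c_m\bar{\hat u}_m\hat p_m\big)\Big],\qquad a_1=c_1=0 .
\end{equation}
The generators $\xi=e^{\pm i\varphi}$ send $e^{im\varphi}$ to $e^{i(m\pm1)\varphi}$, with coefficient $i(m\mp1)$ for $\hat u$ and $im$ for $\hat p$. Invariance requires
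\begin{gather}
(m-1)a_{m+1}=(m+2)a_m,\qquad m\,b_{m+1}=(m+1)b_m,\nonumber\\
(m-1)c_{m+1}=(m+1)c_m,\qquad m\,c_{m+1}=(m+2)c_m .
\end{gather}
The last two equations force $c_m=0$, since $(m-1)(m+2)\neq m(m+1)$. The first two give
\begin{equation}
Q=\kappa_u\sum_{m\ge1}m(m^2-1)|\hat u_m|^2+\kappa_p\sum_{m\ge1}m|\hat p_m|^2 .
\end{equation}
The holographic result (\ref{Ecap}) has exactly this form, and it fixes
\begin{equation}
\kappa_u=\kappa_p=\frac{\pi}{2G_4}=\frac{\pi}{4G_N}\Big(\frac1{z_1^2}-\frac1{z_2^2}\Big).
\end{equation}
This is the four dimensional counterpart of the determination of $c_M$ in \cite{HOTW}.

\end{document}
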